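\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\rest}{{\mathord{\restriction}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A counting proof that measure--category duality is not additive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bartoszy\'nski's theorem that no
Erd\H{o}s--Sierpi\'nski mapping of $2^\omega$ is additive, by exhibiting a
null set $H$ such that $S+S$ is null whenever $H+S$ is null.
\end{abstract}
\maketitle

We work in the group $2^\omega$, with coordinatewise addition modulo $2$ and
the product measure $\mu$. Write $\N$ for its null sets and $\M$ for its
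meager sets.

\begin{definition}
An Erd\H{o}s--Sierpi\'nski mapping is a permutation $F$ of $2^\omega$ such
that $X\mapsto F[X]$ carries $\N$ onto $\M$ and $\M$ onto $\N$. It is
additive if $F(x+y)=F(x)+F(y)$ for all $x,y$.
\end{definition}

Under $\CH$ there are Erd\H{o}s--Sierpi\'nski mappings \cite{Ox}. A question
attributed to Ryll-Nardzewski asks whether, consistently, one of them can be
additive. Such a mapping would interchange the strong measure zero sets and
the strongly meager sets. Bartoszy\'nski \cite{Ba00} proved that the answer
for $2^\omega$ is no. Kysiak \cite{Ky} developed his method to treat the real
line, and Balka \cite{Bal}, adapting Kysiak's proof, treated all uncountable
locally compact abelian Polish groups.

The two ideals are told apart by the following property, which goes back to
Carlson \cite{Ca}.
\begin{quote}
($\varphi$) Each $M\in\M$ admits an $M'\in\M$ with
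$$\forall x_1,x_2\in 2^\omega\ \exists x\in 2^\omega\quad
M+x\subseteq (M'+x_1)\cap(M'+x_2).$$
\end{quote}
The same assertion about $\N$ is called $\varphi^\star$. (In \cite{Ba00} the
inclusion is written for the complements.) It is convenient to restate
$\varphi$ as follows.
\begin{quote}
Each $M\in\M$ admits a set $S$ with $M+S\in\M$ and $S+S=2^\omega$.
\end{quote}
Indeed, given $M'$, put $S=\{u: M+u\subseteq M'\}$. The inclusion in
$\varphi$ says that $x+x_1$ and $x+x_2$ both lie in $S$, and such an $x$
exists exactly when $x_1+x_2\in S+S$. Conversely, given $S$, take $M'=M+S$.
The same argument restates $\varphi^\star$.

\begin{theorem}[Carlson \cite{Ca}]\label{category}
$\ZFC\vdash\varphi$.
\end{theorem}
\begin{proof}
We recall the even--odd argument used in \cite{Ba00}. Cover $M\in\M$ by
closed nowhere dense sets $K_0\subseteq K_1\subseteq\cdots$. Split $\omega$
into consecutive intervals $J_n$, and choose $w_n\in 2^{J_n}$, so that no
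$y\in K_n$ has $y\rest J_n=w_n$ (cf.\ \cite[Theorem 2.2.4]{BJ}). This can be
done one interval at a time: the points that differ from a point of $K_n$
only below $\min J_n$ form a nowhere dense set, so some finite sequence of
length greater than $\min J_n$ extends to none of them, and we let $w_n$ be
its part from $\min J_n$ on.

For $i=0,1$ let $S_i=\{x:\forall n\ x\rest J_{2n+i}=0\}$. Then
$S_0+S_1=2^\omega$, and $M+S_i$ lies in the meager set
$\{y:\forall^\infty n\ y\rest J_{2n+i}\neq w_{2n+i}\}$. Take
$S=S_0\cup S_1$.
\end{proof}

The main work in \cite{Ba00} is the refutation of $\varphi^\star$. There the
null set consists of the points that infinitely often fall into a prescribed
set of density about $1/n^2$ on a long $n$-th block. An averaging lemma
handles one block, a recursion based on the Lebesgue density theorem builds
$x_1$ and $x_2$, and a second recursion builds a point violating the
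inclusion.

We keep Bartoszy\'nski's idea of playing $\sum 1/n^2<\infty$ against
$\sum 1/n=\infty$, but make the blocks so short that a \emph{single point}
has density about $1/n^2$. The averaging lemma then gives way to the
inequality $|D+D'|\le|D|\,|D'|$. No density theorem is needed, and
$x_1,x_2$ need not be constructed, because almost every pair works. Steps 1
and 2 below are a simple instance of a known way of getting narrow covers
from independent events. It comes from the work on additivity of measure
\cite{Ba84,RS}, and was applied to translations by Pawlikowski \cite{Pa} and
Shelah \cite[Lemmas 9 and 10]{Sh}. No result of these papers is assumed.

\begin{theorem}\label{measure}
There is $H\in\N$ such that, for every $S\subseteq 2^\omega$,
$$H+S\in\N\quad\Longrightarrow\quad S+S\in\N.$$
In particular, $\ZFC\vdash\neg\varphi^\star$.
\end{theorem}
\begin{proof}
Split $\omega$ into consecutive intervals $I_1,I_2,\dots$ with
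$n^2<2^{|I_n|}\le 2n^2$, and write $x_n$ for $x\rest I_n$. The set
$$H=\{y\in 2^\omega:\exists^\infty n\ y_n=0\}$$
is null by the Borel--Cantelli lemma.

Suppose that $H+S$ is null, and take a compact set $C$ of positive measure
disjoint from it. Let $\B$ be the countable family of those sets $C\cap U$,
with $U$ clopen, that have positive measure. For $B\in\B$ put
$$D_n(B)=\bigl\{a\in 2^{I_n}:\ \{y\in B: y_n=a\}\text{ is null}\bigr\}.$$

\smallskip
\noindent{\bf Step 1.} \emph{$\sum_n |D_n(B)|/n^2<\infty$ for every
$B\in\B$.}

Almost every $y\in B$ satisfies $y_n\notin D_n(B)$ for all $n$. The blocks
are independent, so
$$0<\mu(B)\le\prod_n\Bigl(1-\frac{|D_n(B)|}{2^{|I_n|}}\Bigr)
\le\exp\Bigl(-\sum_n\frac{|D_n(B)|}{2n^2}\Bigr).$$

\smallskip
\noindent{\bf Step 2.} \emph{For every $x\in S$ there is $B\in\B$ such that
$\forall^\infty n\ x_n\in D_n(B)$.}

Otherwise, for every $B\in\B$ there are arbitrarily large $n$ for which
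$\{y\in B:y_n=x_n\}$ is again in $\B$. Starting from $C$, shrink in this way
infinitely many times, each time with a larger $n$. By compactness the
resulting sets have a common point $y\in C$. It satisfies $y_n=x_n$
infinitely often, so $y\in H+x$, contrary to the choice of $C$.

\smallskip
\noindent{\bf Step 3.} \emph{$S+S$ is null.}

By Step 2, $S+S$ is covered by the countably many sets
$$\{t\in 2^\omega:\forall n\ge m\ \ t_n\in D_n(B)+D_n(B')\},
\qquad B,B'\in\B,\ m\ge1.$$
Fix $B$ and $B'$. Since $\sum 1/n$ diverges, Step 1 gives infinitely many
$n$ with $|D_n(B)|+|D_n(B')|\le n$. For each of them
$$|D_n(B)+D_n(B')|\le|D_n(B)|\,|D_n(B')|\le\frac{n^2}{4}
<\frac14\cdot 2^{|I_n|}.$$
By independence of the blocks, every set in the cover is null.
\end{proof}

\begin{corollary}[Bartoszy\'nski \cite{Ba00}]\label{main}
No Erd\H{o}s--Sierpi\'nski mapping is additive.
\end{corollary}
\begin{proof}
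Let $F$ be an additive one. Since $F[H]$ is meager, Theorem~\ref{category}
gives a set $T$ with $F[H]+T\in\M$ and $T+T=2^\omega$. For $S=F^{-1}[T]$ we
get $H+S\in\N$ and $S+S=2^\omega$, contradicting Theorem~\ref{measure}.
\end{proof}

{\bf Remarks}

\begin{enumerate}
\item It is also noted in \cite{Ba00} that no Erd\H{o}s--Sierpi\'nski
mapping $F$ can have $F[X+y]$ equal to a translate of $F[X]$ for all $X$ and
$y$. This follows from Corollary~\ref{main}. The two elements of a pair have
the same sum after any translation, so taking $X=\{0,x\}$ gives
$F(x+y)+F(y)=F(x)+F(0)$. Hence $x\mapsto F(x)+F(0)$ would be an additive
Erd\H{o}s--Sierpi\'nski mapping.

\item The proof of Theorem~\ref{measure} tolerates carries, so it also
covers the circle and the $p$-adic integers, whose treatment in
\cite{Ky,Bal} is considerably longer. Use expansions in base $p$ (with $p=2$
for the circle), take $n^2<p^{|I_n|}\le pn^2$, and read $x_n$ as a residue
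modulo $p^{|I_n|}$. Then $(y-x)_n\in y_n-x_n+\{0,-1\}$. Let
$H=\{y:\exists^\infty n\ y_n\in\{0,-1\}\}$. On the circle, choose $C$ free of
dyadic rationals, so that prescribing finitely many digits defines a clopen
subset of $C$. Steps 1 and 2 go through with $p$ in place of $2$. In Step 3
use the sets $D_n(B)-D_n(B')+\{0,-1\}$, which infinitely often have at most
$n^2/2$ elements. Thus $S-S$ is null whenever $H+S$ is null. Applied to
$S=\{u:H+u\subseteq N\}$ with $N$ null, this shows that for almost every $t$
no translate of $N$ contains $H\cup(H+t)$.
\end{enumerate}

\end{document}
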